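\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\si}{\mathsf{si}}
\newcommand{\asi}{\mathsf{asi}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Borel graphs with slowly growing separation index}
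\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The separation index of a Borel graph at scale $R$ counts the Borel pieces needed to make all $R$-connected components finite. In every known example, it is either at most $1$ at all scales or unbounded. For measurable partitions there is a quantitative explanation: the index is at most $1$ as soon as it fails to grow exponentially. We prove that no such principle holds for Borel partitions. We construct hyperfinite, locally finite Borel graphs whose separation index is unbounded, yet stays constant, starting from any prescribed value, on an infinite sequence of arbitrarily long intervals of scales. These graphs have infinite asymptotic separation index although all their Borel subforests have index at most $1$. The proof combines Sperner's lemma with a polarized Galvin--Prikry theorem. Whether the asymptotic separation index can lie strictly between $1$ and $\infty$ remains open; we show that a negative answer would make every graph of finite index hyperfinite.
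\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The separation index and the gap problem}

The subject of this paper is a parameter that governs much of the Borel combinatorics of locally finite graphs. We begin with some terminology. A \emphd{Borel graph} $G$ has a standard Borel space $V(G)$ of vertices and a Borel adjacency relation. For $U \subseteq V(G)$, we write $G[U]$ for the induced subgraph. For $R \geq 1$, the graph $G^R$ joins distinct vertices whose distance in $G$ is at most $R$. A graph is \emphd{component-finite} if it has no infinite component, and a Borel graph is \emphd{hyperfinite} if it is an increasing union of countably many component-finite Borel subgraphs. We refer to \cite{Kechris} for background in descriptive set theory.

\begin{defn}[Conley--Jackson--Marks--Seward--Tucker-Drob \cite{Dimension}]
The \emphd{separation index} $\si(G)$ of a Borel graph $G$ is the least $s \in \N$ such that $V(G)$ can be split into Borel sets $U_0$, \ldots, $U_s$ with every $G[U_i]$ component-finite; it is $\infty$ if there is no such $s$. The \emphd{asymptotic separation index} of $G$ is $\asi(G) \coloneqq \sup_{R} \si(G^R)$.
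\end{defn}

Finiteness of $\asi(G)$ has strong consequences. It bounds the Borel chromatic number in terms of the ordinary one \cite{Dimension}, and Bernshteyn and Weilacher \cite{BW} derived from it Borel versions of the Lov\'asz Local Lemma and of Brooks's theorem. However, every graph that is known to satisfy this hypothesis has $\asi(G) \leq 1$. The following question was raised in \cite{Dimension}, is emphasized repeatedly in \cite{BW}, and is recorded as open in \cite{SWY}.

\begin{ques}[The gap problem]\label{ques:gap}
Is there a Borel graph $G$ with $1 < \asi(G) < \infty$?
\end{ques}

The evidence for a negative answer comes from situations in which a bound on $\si(G^R)$ at large scales $R$ forces the value $1$ at small scales. The most striking one is measure-theoretic. Given a Borel probability measure $\mu$ on $V(G)$, define $\si_\mu$ and $\asi_\mu$ as above, but with permission to discard a $\mu$-null Borel union of components. Building on work of Conley and Miller \cite{CM} and of Weilacher, Greb\'ik, Marks, Rozho\v{n}, and Shinko proved the following.

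\begin{theo}[{Greb\'ik--Marks--Rozho\v{n}--Shinko \cite[Theorem E]{GMRS}}]\label{theo:GMRS}
Let $G$ be a locally finite Borel graph and let $\mu$ be a Borel probability measure on $V(G)$. The following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $G$ is hyperfinite off a $\mu$-null set;
\item $\asi_\mu(G) \leq 1$;
\item there is no $b > 1$ such that $\si_\mu(G^R) \geq b^R$ for all large $R$.
\end{enumerate}
\end{theo}

A similar collapse occurs in the Borel setting for forests. By an argument from \cite{Dimension}, which we recall in Lemma~\ref{lemma:forest}, a locally finite Borel forest $T$ satisfies
\begin{equation}\label{eq:forest}
    \si(T^R) \leq s \ \text{ for some } R \geq 2 \cdot 7^s r \quad \Longrightarrow \quad \si(T^r) \leq 1.
\end{equation}
The standard hyperfinite graphs of infinite asymptotic separation index are forests, namely the shift graph of Kechris, Solecki, and Todorcevic \cite{KST} and the bounded degree examples of \cite{HypComb}. It is therefore natural to ask whether some version of \eqref{eq:forest} holds for all hyperfinite graphs. This would settle Question~\ref{ques:gap} for them.

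\subsection{Graphs with slowly growing separation index}

Our main result is that every implication of this kind is false, however large the scale $R$ is taken to be.

\begin{tcolorbox}
\begin{theo}[Long plateaus of the separation index]\label{theo:main}
Let $s \geq 1$ be an integer and let $\Lambda \colon \N \to \N$ be any function. There exist a hyperfinite, locally finite Borel graph $G$ and integers $s = s_0 < s_1 < s_2 < \cdots$ such that
\[
    \si(G^R) = s \quad \text{for all } 1 \leq R \leq \Lambda(s),
\]
and, for every $k \geq 1$,
\[
    \si(G^R) = s_k \quad \text{for all } s_k \leq R \leq \Lambda(s_k).
\]
\end{theo}
\end{tcolorbox}

Thus every positive integer is the exact separation index of some graph on an arbitrarily long initial range of scales, and the same graph has infinitely many further plateaus of this sort. In particular, we obtain:

\begin{tcolorbox}
\begin{corl}[Arbitrarily slow growth along a sequence of scales]\label{corl:slow}
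For every function $\sigma \colon \N \to \N$ tending to infinity, there is a hyperfinite, locally finite Borel graph $G$ with $\asi(G) = \infty$ such that $\si(G^R) \leq \sigma(R)$ for a set of scales $R$ of upper density $1$.
\end{corl}
\end{tcolorbox}

Taking $\sigma(R) = R$, we see that the Borel versions of (i) and (iii) in Theorem~\ref{theo:GMRS} do not imply the Borel version of (ii), even jointly. They do not even imply $\asi(G) < \infty$.

These results fall short of answering Question~\ref{ques:gap}. The sequence $(s_k)$ in Theorem~\ref{theo:main} is unbounded, and our proof needs it to be. Moreover, our graphs have unbounded degrees, and their separation index makes a very large jump after each plateau, so its growth is not subexponential at all scales. What Theorem~\ref{theo:main} does show is that a proof of the collapse to $1$ must use one and the same bound at infinitely many scales.

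\subsection{Fractional separation, forests, and hyperfiniteness}

The obstruction in Theorem~\ref{theo:main} is of a different nature from the known ones. It is invisible both to the fractional relaxation of the problem and to subforests.

\begin{tcolorbox}
\begin{theo}[Infinite $\asi$ with no fractional or acyclic obstruction]\label{theo:invisible}
There is a hyperfinite, locally finite Borel graph $G$ with $\asi(G) = \infty$ that has the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{item:frac} For all $R \geq 1$ and $\epsilon > 0$, there are Borel sets $U_1$, \ldots, $U_t \subseteq V(G)$, with $t \geq 1$, such that each $G^R[U_j]$ is component-finite and each vertex belongs to at least $(1-\epsilon)t$ of the sets.
\item\label{item:forest} Every Borel forest $T \subseteq G$ satisfies $\asi(T) \leq 1$.
\end{enumerate}
\end{theo}
\end{tcolorbox}

We also point out that a negative answer to Question~\ref{ques:gap} would prove that all graphs of finite asymptotic separation index are hyperfinite. Let $G \boxtimes \Z$ be the graph on $V(G) \times \Z$ in which distinct vertices $(u,m)$ and $(v,n)$ are adjacent if $u$, $v$ are equal or adjacent and $|m-n| \leq 1$.

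\begin{tcolorbox}
\begin{theo}[The gap problem and hyperfiniteness]\label{theo:hyp}
If $G$ is a locally finite Borel graph with $\asi(G) < \infty$ that is not hyperfinite, then $1 < \asi(G \boxtimes \Z) < \infty$.
\end{theo}
\end{tcolorbox}

\subsection{A polarized Galvin--Prikry theorem}

The lower bounds in Theorem~\ref{theo:main} come from a partition theorem. A \emphd{normed set} is a finite set $Q$ with a monotone, subadditive function $\|\cdot\|$ from subsets of $Q$ to $\N$ such that $\|\varnothing\| = 0$, singletons have norm $1$, and $\|Q\| \geq 2$. Given normed sets $Q_0$, $Q_1$, \ldots, we write
\begin{equation}\label{eq:params}
    Q_{<k} \coloneqq \prod_{j<k} Q_j, \qquad m_k \coloneqq |Q_{<k}|, \qquad P_k \coloneqq 4^{m_k^2}, \qquad \epsilon_0 \coloneqq 1, \qquad \epsilon_k \coloneqq \frac{\epsilon_{k-1}}{100P_k}.
\end{equation}
The sequence is \emphd{rapid} if $\|Q_k\| \geq P_k^{1/\epsilon_k}$ for all $k \geq 1$. The right-hand side depends only on $Q_0$, \ldots, $Q_{k-1}$. We denote the space of infinite subsets of $H \subseteq \N$ by $[H]^\infty$.

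\begin{theo}[Polarized partition theorem]\label{theo:partition}
Let $(Q_k)_{k \in \N}$ be a rapid sequence of normed sets, let $n \geq 1$, and let $\phi$ be a Borel function on $\prod_k Q_k \times [\N]^\infty$ with at most $4^{m_n}$ values. Then there are an infinite set $H \subseteq \N$ and sets $S_k \subseteq Q_k$ with $\|S_k\| > 1$, for $k \geq n$, such that the restriction of $\phi$ to
\[
    Q_{<n} \times \prod_{k \geq n} S_k \times [H]^\infty
\]
depends only on the coordinate in $Q_{<n}$.
\end{theo}

Theorem~\ref{theo:partition} combines two known extensions of the Galvin--Prikry theorem \cite{GP}. Di Prisco and Todorcevic \cite{DT} proved a result of this form when the norm is cardinality. Shelah and Zapletal \cite{SZ} treated general submeasures, with an additional factor $\N$. We need general norms together with the factor $[\N]^\infty$, so we include a complete proof. It uses the accept--reject method of \cite{GP} and the customary fusion arguments for products of finite sets.

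We apply Theorem~\ref{theo:partition} to discrete simplices, normed so that Sperner's lemma makes the norm large. A vertex of our graph consists of a point in each simplex and an infinite subset of $\N$. As in the shift graph \cite{KST}, the infinite set is responsible for local finiteness. Its elements can be changed only from the facets of the simplices. Hence a connected set that keeps away from one facet is finite, while a homogeneous set that reaches every facet has an infinite component.

\section{Preliminaries}

\subsection{Boxes}\label{subsec:boxes}

In this subsection and in \S\S\ref{subsec:cont}--\ref{subsec:partition}, we fix a rapid sequence $(Q_k)_{k \in \N}$ and set $Q \coloneqq \prod_k Q_k$. From \eqref{eq:params} we get
\begin{equation}\label{eq:numerics}
    m_n \geq 2^n, \qquad \sum_{k \geq n} \epsilon_k \leq 1.1\,\epsilon_n, \qquad 8m_n^2\epsilon_n \leq 2P_n\epsilon_n = \epsilon_{n-1}/50 \quad (n \geq 1).
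\end{equation}
The \emphd{loss} of a nonempty set $S \subseteq Q_k$ is
\[
    \ell(S) \coloneqq 1 - \frac{\log \|S\|}{\log \|Q_k\|}.
\]
Thus $\ell(Q_k) = 0$, and $\ell(S) < 1$ if and only if $\|S\| > 1$. Subadditivity and rapidity give the following fact.

\begin{lemma}\label{lemma:pigeon}
If $k \geq 1$ and a nonempty set $S \subseteq Q_k$ is colored with at most $P_k$ colors, then some nonempty color class $S'$ satisfies $\ell(S') \leq \ell(S) + \epsilon_k$. \qed
\end{lemma}

A \emphd{box} is a sequence $p = (p_k)_{k \in \N}$ of nonempty sets $p_k \subseteq Q_k$, which we call its \emphd{levels}. We let $[p] \coloneqq \prod_k p_k$ and $p_{<n} \coloneqq \prod_{k<n} p_k$. For $u \in Q_{<n}$, we let $[u,p] \coloneqq \set{u} \times \prod_{k \geq n} p_k$. The first $n$ coordinates of $c \in Q$ are denoted by $c|_n$. For boxes $p$ and $q$, we write
\[
    q \leq_\delta p \quad \vcentcolon\Longleftrightarrow \quad q_k \subseteq p_k \text{ and } \ell(q_k) \leq \ell(p_k) + \delta \text{ for all } k.
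\]
Since the levels are finite, the levelwise intersection $q$ of a sequence with $p^{j+1} \leq_{\delta_j} p^j$ is again a box, and $q \leq_\delta p^0$ for $\delta = \sum_j \delta_j$. By compactness, a continuous function from $[p]$ to a finite set depends on finitely many coordinates.

We identify $x \in [\N]^\infty$ with its increasing enumeration $x_0 < x_1 < \cdots$. If $t \subseteq \N$ is finite and $H \subseteq \N$ is an infinite set lying above $t$, then $[t,H] \coloneqq \set{t \cup y : y \in [H]^\infty}$.

\subsection{Discrete simplices}\label{subsec:simplex}

Let $I$ be a set of size $s + 1 \geq 2$ and let $L \geq 1$. Define
\[
    \Delta(I,L) \coloneqq \Big\{w \in \N^I : \sum_{i \in I} w_i = L\Big\},
\]
and call distinct points $w$, $w'$ adjacent if $|w_i - w_i'| \leq 1$ for all $i$. A set $D \subseteq \Delta(I,L)$ is \emphd{spanning} if it is connected and, for each $i \in I$, contains a point $w$ with $w_i = 0$. Let $\|S\|$ be the least number of sets that cover $S$ and have no spanning subsets. This function is monotone and subadditive, singletons have norm $1$, and $\|S\| > 1$ exactly when $S$ has a spanning subset.

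\begin{lemma}\label{lemma:Sperner}
We have $\|\Delta(I,L)\| \geq s+1$.
\end{lemma}
\begin{proof}
Assume $I = \set{0, \ldots, s}$. In the coordinates $y_j = w_0 + \cdots + w_{j-1}$, the real simplex is given by $0 \leq y_1 \leq \cdots \leq y_s \leq L$. The standard triangulation of $\mathbb{R}^s$ by the hyperplanes $y_j \in \Z$ and $y_j - y_{j'} \in \Z$ restricts to a triangulation of it with vertex set $\Delta(I,L)$. Two vertices of the same cell differ, in the $y$-coordinates, by a vector in $\pm\set{0,1}^s$, so they are adjacent.

Suppose $\Delta(I,L)$ is colored with $s$ colors and no monochromatic component is spanning. Label each component by an index $i$ such that $w_i > 0$ throughout it, and give each point the label of its component. By Sperner's lemma, some cell has $s+1$ distinct labels. Two of its vertices have the same color. They lie in one component and so have the same label, a contradiction.
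\end{proof}

\section{Proofs of the main results}

\subsection{Continuous functions on boxes}\label{subsec:cont}

We first treat a single continuous function.

\begin{lemma}\label{lemma:one}
Let $p$ be a box, let $n \geq 1$, and let $f$ be a continuous function on $[p]$ with at most $4^{m_n}$ values. There is a box $q \leq_{\epsilon_n} p$ with $q_k = p_k$ for $k < n$ such that, on $[q]$, the value $f(c)$ depends only on $c|_n$.
\end{lemma}
\begin{proof}
Suppose that $f$ depends only on the coordinates $0$, \ldots, $k$, where $k \geq n$. Color each $v \in p_k$ by the function $f(\cdot, v)$ on $p_{<k}$. There are at most $4^{m_n m_k} \leq P_k$ colors. By Lemma~\ref{lemma:pigeon}, we may shrink level $k$, increasing its loss by at most $\epsilon_k \leq \epsilon_n$, so that $f$ no longer depends on coordinate $k$. Repeat this for $k-1$, \ldots, $n$.
\end{proof}

For a sequence of functions, we cannot afford to apply Lemma~\ref{lemma:one} to each term in turn, and a limit of the resulting boxes need not work for any term. We get around this by first making the set of possible outcomes stable under shrinking.

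\begin{lemma}\label{lemma:sequence}
Let $p$ be a box, let $\delta > 0$, and let $f_0$, $f_1$, \ldots\ be continuous functions from $[p]$ to a finite set $C$. Then there is a box $q \leq_\delta p$ on which infinitely many of the functions $f_i$ coincide.
\end{lemma}
\begin{proof}
Fix a nonprincipal ultrafilter $\mathcal{U}$ on $\N$. Choose $n_0 \geq 1$ with $|C| \leq 4^{m_{n_0}}$ and $\epsilon_{n_0 - 1} \leq \delta$. For $n \geq n_0$ and a box $q$, let $\G_n(q)$ be the set of all functions $g \colon p_{<n} \to C$ with the following property: for $\mathcal{U}$-almost all $i$, there is a box $r \leq_\delta p$ such that
\begin{equation}\label{eq:witness}
    r_k = p_k \text{ for } k < n, \qquad r_k \subseteq q_k \text{ for } k \geq n, \qquad f_i(c) = g(c|_n) \text{ for all } c \in [r].
\end{equation}
The set $\G_n(q)$ has at most $P_n$ elements, depends only on the levels $k \geq n$ of $q$, and can only decrease when $q$ shrinks.

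Starting with the box $p$, we perform rounds numbered $n = n_0$, $n_0 + 1$, \ldots. In round $n$, as long as the current box $q$ admits some $q' \leq_{2\epsilon_n} q$ with $\G_n(q') \neq \G_n(q)$, we replace $q$ by $q'$. Round $n$ has at most $P_n$ replacements, so by \eqref{eq:numerics} it adds at most $\epsilon_{n-1}/50$ to each loss. Let $q^\ast$ be the intersection of all these boxes. Then $q^\ast \leq_{\delta/2} p$, and the rounds after round $n$ add at most $\epsilon_n$ in total. The stopping rule for round $n$ therefore gives:
\begin{equation}\label{eq:stable}
    \text{if } q'_k \subseteq q_k^\ast \text{ and } \ell(q_k') \leq \ell(q_k^\ast) + \epsilon_n \text{ for all } k \geq n, \quad \text{then } \G_n(q') = \G_n(q^\ast).
\end{equation}

Each set $\G_n(q^\ast)$ is nonempty. Indeed, apply Lemma~\ref{lemma:one} to each $f_i$ on the box that agrees with $p$ below level $n$ and with $q^\ast$ from level $n$ on. Since $\delta/2 + \epsilon_n \leq \delta$, this yields \eqref{eq:witness} for some $g$ depending on $i$, and the same $g$ occurs for $\mathcal{U}$-almost all $i$.

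Given $g \in \G_{n+1}(q^\ast)$, Lemma~\ref{lemma:pigeon} provides a set $S(g) \subseteq q_n^\ast$ with $\ell(S(g)) \leq \ell(q_n^\ast) + \epsilon_n$ and a function $\pi(g) \colon p_{<n} \to C$ such that $g(u,v) = \pi(g)(u)$ for all $u \in p_{<n}$ and $v \in S(g)$. Shrinking level $n$ of the witnesses for $g$ to $S(g)$ shows that $\pi(g) \in \G_n(q^\ast)$. By K\H{o}nig's lemma, there are $g_n \in \G_n(q^\ast)$ with $g_n = \pi(g_{n+1})$ for all $n \geq n_0$. Let $q^\infty$ be the box with levels $q_k^\infty \coloneqq p_k$ for $k < n_0$ and $q_k^\infty \coloneqq S(g_{k+1})$ for $k \geq n_0$. Then
\begin{equation}\label{eq:collapse}
    g_n(c|_n) = g_{n_0}(c|_{n_0}) \quad \text{for all } c \in [q^\infty] \text{ and } n \geq n_0,
\end{equation}
and \eqref{eq:stable} gives $g_n \in \G_n(q^\infty)$ for all $n \geq n_0$.

We now choose $i_0 < i_1 < \cdots$ and $n_0 < n_1 < \cdots$ recursively. Given $n_j$, pick $i_j$ and a box $r^j \leq_\delta p$ satisfying \eqref{eq:witness} with $n = n_j$, $g = g_{n_j}$, $q = q^\infty$, and $i = i_j$. Then pick $n_{j+1} > n_j$ such that $f_{i_j}$ depends only on the first $n_{j+1}$ coordinates. Let $q_k \coloneqq p_k$ for $k < n_0$ and $q_k \coloneqq r_k^j$ for $n_j \leq k < n_{j+1}$. Then $q \leq_\delta p$ and $[q] \subseteq [q^\infty]$. Every $c \in [q]$ agrees in its first $n_{j+1}$ coordinates with a point of $[r^j]$, so \eqref{eq:collapse} yields
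\[
    f_{i_j}(c) = g_{n_j}(c|_{n_j}) = g_{n_0}(c|_{n_0}) \quad \text{for every } j. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo:partition}}\label{subsec:partition}

A \emphd{condition} is a pair $(p,H)$, where $p$ is a box and $H \in [\N]^\infty$. We write $(q,K) \leq_\delta (p,H)$ if $q \leq_\delta p$ and $K \subseteq H$. Call a set $A \subseteq Q \times [\N]^\infty$ \emphd{tame} if, for every condition $(p,H)$, every finite set $t$ lying below $H$, and every $\delta > 0$, there are $(q,K) \leq_\delta (p,H)$ and a relatively clopen set $V \subseteq [q]$ such that
\[
    A \cap ([q] \times [t,K]) = V \times [t,K].
\]

\begin{prop}\label{prop:tame}
Every Borel subset of $Q \times [\N]^\infty$ is tame.
\end{prop}
\begin{proof}
The sets $\set{(c,x) : c_k = v}$ and $\set{(c,x) : a \in x}$ are tame, and so is the complement of any tame set. It remains to consider $A = \bigcup_{j \in \N} A_j$, where every $A_j$ is tame.

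Let $n \geq 1$, let $u \in Q_{<n}$, and let $t$ be a finite set lying below $H$. We say that $(p,H)$ \emphd{accepts} $(u,t)$ if $[u,p] \times [t,H] \subseteq A$, and that it \emphd{rejects} $(u,t)$ if no $(q,K) \leq_{4\epsilon_n} (p,H)$ accepts $(u,t)$. Neither notion depends on the levels of $p$ below $n$, and acceptance passes to smaller conditions.

Suppose that $T$ is a family of at most $2m_n$ finite sets lying below $H$. Then there is a condition $(q,K) \leq_{\epsilon_{n-1}/50} (p,H)$ that \emphd{decides} $Q_{<n} \times T$, meaning that it accepts or rejects each pair in this set. Indeed, as long as some pair is neither accepted nor rejected, we pass to a condition that accepts it, adding at most $4\epsilon_n$ to each loss. This happens at most $2m_n^2$ times, and \eqref{eq:numerics} gives the stated bound.

\begin{claim}\label{claim:reject}
If $u_0 \in Q_{<n_0}$ and $(p,H)$ rejects $(u_0,t_0)$, then there is $(q,K) \leq_{5\epsilon_{n_0}} (p,H)$ such that $[u_0,q] \times [t_0,K]$ is disjoint from $A$.
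\end{claim}
\begin{proof}
The levels below $n_0$ play no role, so we may assume that $p_{<n_0} = \set{u_0}$. Starting from $(p^0,H_0) \coloneqq (p,H)$, we construct conditions $(p^j,H_j)$ and integers $n_0 < n_1 < \cdots$ and $a_0 < a_1 < \cdots$. Writing $T_j \coloneqq \set{t_0 \cup t : t \subseteq \set{a_0, \ldots, a_{j-1}}}$, we will ensure that:
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{item:a} $(p^j,H_j)$ rejects every pair in $p^j_{<n_j} \times T_j$;
\item\label{item:b} $(p^{j+1},H_{j+1}) \leq_{4\epsilon_{n_j}} (p^j,H_j)$, and $a_j \in H_j$ lies below $H_{j+1}$;
\item\label{item:c} $[p^{j+1}] \times [t, \set{a_j} \cup H_{j+1}]$ is disjoint from $A_j$ for all $t \in T_j$.
\end{enumerate}
For $j = 0$, \ref{item:a} is our hypothesis. Suppose that \ref{item:a} holds for $j$, and abbreviate $n \coloneqq n_j$ and $\epsilon \coloneqq \epsilon_n$. Note that $|T_j| = 2^j \leq m_n$.

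\smallskip\noindent\emph{Step 1.} Applying the tameness of $A_j$ to each $t \in T_j$ in turn, we find $(p',H') \leq_\epsilon (p^j,H_j)$ and $N > n$ such that, for all $u \in p'_{<N}$ and $t \in T_j$, the set $[u,p'] \times [t,H']$ is either contained in $A_j$ or disjoint from it.

\smallskip\noindent\emph{Step 2.} Put $(r^{-1},K_{-1}) \coloneqq (p',H')$. For $i = 0$, $1$, \ldots, let $b_i \coloneqq \min K_{i-1}$ and choose
\[
    (r^i,K_i) \leq_{\epsilon_{N+i-1}/50} (r^{i-1}, K_{i-1} \setminus \set{b_i})
\]
that decides $Q_{<N+i} \times (T_j \cup \set{t \cup \set{b_i} : t \in T_j})$. The intersection $r$ of the boxes $r^i$ satisfies $r \leq_\epsilon p'$. For $c \in [r]$, let $f_i(c)$ be the pair of sets
\[
    \set{t \in T_j : (c|_{N+i}, t) \text{ is accepted}}, \qquad \set{t \in T_j : (c|_{N+i}, t \cup \set{b_i}) \text{ is accepted}},
\]
where acceptance refers to $(r^i,K_i)$. The functions $f_i$ are continuous and take values in a common set of size at most $4^{m_n}$.

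\smallskip\noindent\emph{Step 3.} By Lemma~\ref{lemma:sequence} followed by Lemma~\ref{lemma:one}, there are a box $r' \leq_{2\epsilon} r$, an infinite set $J \subseteq \N$, and a function $g$ such that $f_i(c) = g(c|_n)$ for all $i \in J$ and $c \in [r']$. Note that $r' \leq_{4\epsilon} p^j$. We claim that $g(u) = (\varnothing, \varnothing)$ for all $u \in r'_{<n}$. If $t$ belongs to the first set of $g(u)$, then $(r',K_i)$ accepts $(u,t)$ for any $i \in J$. If $t$ belongs to the second, then $(r', \set{b_i : i \in J})$ accepts $(u,t)$, because an infinite subset of $\set{b_i : i \in J}$ with least element $b_i$ has all its other elements in $K_i$. Either case contradicts \ref{item:a}.

\smallskip\noindent\emph{Step 4.} Fix one $i \in J$ and set $a_j \coloneqq b_i$, $n_{j+1} \coloneqq N+i$, and $H_{j+1} \coloneqq K_i$. Let $p^{j+1}$ agree with $r'$ below level $n_{j+1}$ and with $r^i$ from that level on. Then \ref{item:b} holds. By Step 3, the condition $(r^i,K_i)$ accepts no pair in $p^{j+1}_{<n_{j+1}} \times T_{j+1}$, so it rejects all of them. As $p^{j+1}$ and $r^i$ agree from level $n_{j+1}$ on, this gives \ref{item:a} for $j+1$. Finally, let $u \in p^{j+1}_{<n_{j+1}}$ and $t \in T_j$. If $[u|_N,p'] \times [t,H']$ were contained in $A_j$, then $(r^i,K_i)$ would accept $(u,t)$. By Step 1, this set is therefore disjoint from $A_j$, and \ref{item:c} follows.

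\smallskip
Let $q$ be the intersection of the boxes $p^j$, and let $K \coloneqq \set{a_j : j \in \N}$. By \ref{item:b} and \eqref{eq:numerics}, $(q,K) \leq_{5\epsilon_{n_0}} (p,H)$. For each $j$, every $x \in [t_0,K]$ belongs to $[t, \set{a_j} \cup H_{j+1}]$ for some $t \in T_j$. Hence \ref{item:c} shows that $[q] \times [t_0,K]$ is disjoint from every $A_j$.
\end{proof}

To see that $A$ is tame, let $(p,H)$, $t$, and $\delta$ be given, and choose $n \geq 1$ with $5m_n\epsilon_n \leq \delta$. Consider the elements $u \in p_{<n}$ one at a time. If the current condition does not reject $(u,t)$, pass to one that accepts it; otherwise apply Claim~\ref{claim:reject}. In both cases we may leave the levels below $n$ unchanged, and each loss grows by at most $5\epsilon_n$. We end with $(q,K) \leq_\delta (p,H)$ such that each set $[u,q] \times [t,K]$ with $u \in p_{<n}$ is contained in $A$ or disjoint from it, as required.
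\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:partition}]
For each $u \in Q_{<n}$ and each value $\gamma$ of $\phi$, consider the Borel set
\[
    \set{(c,x) : \phi((u, c_n, c_{n+1}, \ldots), x) = \gamma}.
\]
Starting from the condition $((Q_k)_{k \in \N}, \N)$, apply Proposition~\ref{prop:tame} with $t = \varnothing$ to each of these finitely many sets, with total loss at most $1/2$. Call the result $(p,H)$. The sets do not depend on $c|_n$, so we may reset $p_k \coloneqq Q_k$ for $k < n$. Then, on $[p] \times [H]^\infty$, the value $\phi(c,x)$ is a continuous function of $c$ alone. Lemma~\ref{lemma:one} now yields a box $q$ with $q_k = Q_k$ for $k < n$ on which this function depends only on $c|_n$. All its losses are at most $1/2 + \epsilon_n < 1$, so we can take $S_k \coloneqq q_k$.
\end{proof}

\subsection{Construction of the graph}\label{subsec:construction}

Fix $s$ and $\Lambda$ as in Theorem~\ref{theo:main}. Enlarging $\Lambda$ if necessary, assume that $\Lambda(n) \geq n$ for all $n$. We recursively choose integers $s_k$ and $L_k$, consecutive intervals $I_0$, $I_1$, \ldots\ that partition $\N$, and normed sets $Q_k$. Let $s_0 \coloneqq s$. For $k \geq 1$, let $s_k$ be any integer with
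\[
    s_k \geq \max\set{P_k^{1/\epsilon_k},\ 2L_{k-1} + 1},
\]
where $P_k$ and $\epsilon_k$ are computed from $Q_0$, \ldots, $Q_{k-1}$ by \eqref{eq:params}. Given $s_k$, let
\[
    |I_k| = s_k + 1, \qquad L_k \coloneqq (s_k + 1)(\Lambda(s_k) + 1), \qquad Q_k \coloneqq \Delta(I_k, L_k),
\]
with the norm from \S\ref{subsec:simplex}. Both $(s_k)$ and $(L_k)$ are increasing, and $(Q_k)$ is rapid by Lemma~\ref{lemma:Sperner}.

The vertex set of $G$ is $\prod_k Q_k \times [\N]^\infty$. From now on, we regard $c \in \prod_k Q_k$ as a sequence $(c_i)_{i \in \N}$ of non-negative integers whose sum over $I_k$ is $L_k$. In a vertex $(c,x)$, each index $i \in \N$ thus carries a \emphd{weight} $c_i$ and a \emphd{key} $x_i$. Distinct vertices $(c,x)$ and $(c',x')$ are adjacent if:
\begin{enumerate}[label=\upshape(E\arabic*)]
\item\label{E1} $|c_i - c_i'| \leq 1$ for all $i$;
\item\label{E2} $x_i = x_i'$ unless $c_i = c_i' = 0$;
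\item\label{E3} $c_i = c_i'$ and $x_i = x_i'$ whenever $i \in I_k$ and $k > \min\set{x_0,x_0'}$.
\end{enumerate}
Clearly, $G$ is a Borel graph.

For $a \in \N$, let $F_a$ be the equivalence relation of having the same weights and keys on $I_k$ for all $k > a$. Its classes are finite, since the remaining weights have finitely many possible values and the remaining keys are smaller than a fixed later key. By \ref{E3}, all neighbors of $(c,x)$ lie in its $F_{x_0}$-class. It follows that $G$ is locally finite. It is also hyperfinite, being the increasing union of the graphs $G \cap F_a$.

\begin{lemma}\label{lemma:finite}
For all $i \in \N$ and $R \geq 1$, the set $W_{i,R} \coloneqq \set{(c,x) : c_i > R}$ induces a component-finite subgraph of $G^R$.
\end{lemma}
\begin{proof}
Consider a path of length at most $R$ in $G$ that starts at $(c,x) \in W_{i,R}$, and let $a \coloneqq x_i$. By \ref{E1}, the $i$-th weight is positive along the path, so by \ref{E2} the $i$-th key stays equal to $a$. Hence the least key is at most $a$ throughout, and by \ref{E3} the path stays in one $F_a$-class. By induction, the component of $(c,x)$ in $G^R[W_{i,R}]$ has $i$-th key $a$ and lies in one $F_a$-class.
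\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Fix $k$ and $1 \leq R \leq \Lambda(s_k)$. If $k \geq 1$, assume also that $R \geq s_k$, so that $R \geq 2L_j + 1$ for all $j < k$.

By the choice of $L_k$, every vertex has a weight exceeding $\Lambda(s_k)$ at some index in $I_k$. Thus the $s_k + 1$ Borel sets $W_{i,R}$ with $i \in I_k$ cover $V(G)$, and Lemma~\ref{lemma:finite} gives $\si(G^R) \leq s_k$.

For the reverse inequality, let $\phi$ be a Borel coloring of $V(G)$ with $s_k$ colors. We must find an infinite monochromatic component in $G^R$. As $s_k \leq |Q_k| \leq m_{k+1}$, Theorem~\ref{theo:partition} applies with $n = k+1$ and provides sets $H$ and $S_j$ for $j > k$. Since $\|S_j\| > 1$, there is a spanning set $D_j \subseteq S_j$ for each $j > k$. Fix any $u \in Q_{<k}$. On
\[
    \set{u} \times Q_k \times \prod_{j > k} D_j \times [H]^\infty,
\]
the coloring $\phi$ depends only on the coordinate in $Q_k$. By Lemma~\ref{lemma:Sperner}, the resulting coloring of $Q_k$ has a monochromatic spanning set $D_k$. Therefore, $\phi$ is constant on
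\[
    Z \coloneqq \set{u} \times \prod_{j \geq k} D_j \times [H]^\infty.
\]
Fix a point $c \in \set{u} \times \prod_{j \geq k} D_j$.

\begin{claim}\label{claim:key}
Suppose that $x$, $x' \in [H]^\infty$ differ only in their $i$-th terms, where $i \in I_j$ and $j \leq \min\set{x_0,x_0'}$. Then $(c,x)$ and $(c,x')$ lie in the same component of $G^R[Z]$.
\end{claim}
\begin{proof}
Starting at $(c,x)$, move the coordinate in $Q_j$ along a path to a point whose $i$-th weight is $0$. Then replace $x$ by $x'$ and retrace the path. Every step is an edge of $G$, and we end at $(c,x')$. If $j \geq k$, the path can be chosen inside the spanning set $D_j$, so the whole walk stays in $Z$. If $j < k$, it can be chosen of length at most $L_j$, by transferring weight from $i$ to another index one unit at a time. In that case, the distance between $(c,x)$ and $(c,x')$ is at most $2L_j + 1 \leq R$.
\end{proof}

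Choose $x \in [H]^\infty$ so that, for each $n \geq 1$, at least $n$ elements of $H$ lie strictly between $x_{n-1}$ and $x_n$. Let $x^{(0)} \coloneqq x$. For $n \geq 1$, obtain $x^{(n)}$ from $x$ by replacing $x_0$, \ldots, $x_{n-1}$ with $n$ such elements. Then the least term of $x^{(n)}$ is at least $n$.

The sequences $x^{(n)}$ and $x^{(n+1)}$ agree at all indices above $n$. The first $n+1$ terms of $x^{(n)}$ are at most $x_n$, while those of $x^{(n+1)}$ exceed $x_n$. We can therefore pass from $x^{(n)}$ to $x^{(n+1)}$ by changing the terms with indices $n$, $n-1$, \ldots, $0$ in this order. Each intermediate sequence is increasing, lies in $[H]^\infty$, and has least term at least $n$. Each index $i \leq n$ belongs to some $I_j$ with $j \leq n$, so Claim~\ref{claim:key} applies at every step. Hence all the vertices $(c,x^{(n)})$ lie in one component of $G^R[Z]$, which is thus infinite. This proves $\si(G^R) \geq s_k$. \qed

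\section{Applications}

\subsection{Slow growth}

\begin{proof}[Proof of Corollary~\ref{corl:slow}]
For each $n \geq 1$, choose $R_n \geq n$ such that $\sigma(R) \geq n$ for all $R \geq R_n$. Apply Theorem~\ref{theo:main} with $s = 1$ and $\Lambda(n) \coloneqq nR_n$. Since $s_k \to \infty$, the resulting graph has $\asi(G) = \infty$. For $R_{s_k} \leq R \leq s_kR_{s_k}$, we have $\si(G^R) = s_k \leq \sigma(R)$, and the union of these intervals has upper density $1$.
\end{proof}

\subsection{Fractional separation and forests}

We begin with the proof of \eqref{eq:forest}. It is a quantitative form of the argument used in \cite{Dimension} to compare Borel and classical asymptotic dimension.

\begin{lemma}\label{lemma:forest}
Let $T$ be a locally finite Borel forest and let $r \geq 1$. If $\si(T^R) \leq s$ for some $R \geq 2 \cdot 7^s r$, then $\si(T^r) \leq 1$.
\end{lemma}
\begin{proof}
Let $U_0$, \ldots, $U_s$ witness $\si(T^R) \leq s$, and put $\rho_i \coloneqq 2 \cdot 7^i r \leq R$. Distances and diameters below are measured in $T$. Select a root in each component of each $T^R[U_i]$ in a Borel way. Color $v \in U_i$ by the parity of $\lfloor d(v)/\rho_i \rfloor$, where $d(v)$ is the distance from $v$ to the root of its component.

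Two vertices of $U_i$ that have the same color and are within distance $\rho_i$ have the same root and the same value $j$ of $\lfloor d(\cdot)/\rho_i \rfloor$. As $T$ is a forest, they have the same ancestor at distance $\max\set{0, (j-1)\rho_i}$ from that root. Hence the monochromatic components of $T^{\rho_i}[U_i]$ have diameter at most $4\rho_i$.

We show by induction that the monochromatic components of $T^r[U_0 \cup \cdots \cup U_{i-1}]$ have diameter at most $\rho_i - 2r$. This is vacuous for $i = 0$. Assume it for $i$, and let $K$ be a monochromatic component of $T^r[U_0 \cup \cdots \cup U_i]$. We may assume that $K$ meets $U_i$. Along a $T^r$-path in $K$, consecutive visits to $U_i$ are within distance $\rho_i$, so $K \cap U_i$ has diameter at most $4\rho_i$. Every vertex of $K$ is within distance $\rho_i - r$ of $K \cap U_i$. Thus $K$ has diameter at most $6\rho_i \leq \rho_{i+1} - 2r$. In the end, all monochromatic components of $T^r$ are bounded, and hence finite.
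\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:invisible}]
Let $G$ be the graph from \S\ref{subsec:construction} for $s = 1$ and $\Lambda(n) \coloneqq 2n \cdot 7^n$. By Theorem~\ref{theo:main}, $\asi(G) = \infty$.

For \ref{item:frac}, fix $R$ and $k$. For each integer $0 \leq \theta \leq \Lambda(s_k)$, let
\[
    U_\theta \coloneqq \set{(c,x) : |c_i - \theta| > R \text{ for all } i \in I_k}.
\]
Given a vertex of $U_\theta$, choose $i \in I_k$ at which its weight exceeds $\Lambda(s_k)$, and hence exceeds $\theta + R$. An edge of $G^R$ changes a weight by at most $R$, so the $i$-th weight exceeds $\theta + R$ on the whole component of this vertex in $G^R[U_\theta]$. That component is finite by Lemma~\ref{lemma:finite}. Each vertex is missing from at most $(2R+1)(s_k+1)$ of the $\Lambda(s_k) + 1$ sets $U_\theta$, and this proportion tends to $0$ as $k \to \infty$.

For \ref{item:forest}, let $T \subseteq G$ be a Borel forest. With $R \coloneqq \Lambda(s_k)$, we have $\si(T^R) \leq \si(G^R) = s_k$. Lemma~\ref{lemma:forest} gives $\si(T^{s_k}) \leq 1$ for every $k$, so $\asi(T) \leq 1$.
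\end{proof}

\subsection{Products with $\Z$}

The connectivity of boundaries used in the next proof follows from a standard parity argument; compare \cite{Timar}.

\begin{proof}[Proof of Theorem~\ref{theo:hyp}]
Let $G' \coloneqq G \boxtimes \Z$. Given a coloring that witnesses $\si(G^R) \leq \asi(G)$, color $(v,n)$ by the color of $v$ together with the parity of $\lfloor n/R \rfloor$. This shows that $\asi(G') \leq 2\,\asi(G) + 1 < \infty$.

Now suppose that $G'$ has a Borel $2$-coloring whose monochromatic components, which we call \emphd{cells}, are finite. We prove that $G$ is hyperfinite. We may assume that all components of $G$ are infinite, and we work inside one component of $G'$. For every nonempty finite set $B \subseteq V(G)$ and every $n$, the complement of $B \times [-n,n]$ in this component is connected. Consequently, deleting a cell $K$ leaves exactly one infinite component $O(K)$, and the complement $\hat{K}$ of $O(K)$ is finite and connected. Let $\partial K$ be the set of vertices in $O(K)$ that have a neighbor in $\hat{K}$. Any such neighbor belongs to $K$, so all vertices of $\partial K$ have the color opposite to that of $K$.

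We claim that $\partial K$ is connected. Otherwise, split it into nonempty sets $B_1$ and $B_2$ with no edges between them, and mark the edges that join $\hat{K}$ to $B_1$. A triangle that meets both $\hat{K}$ and $O(K)$ has exactly two edges between these sets, and their ends in $O(K)$ are equal or adjacent. Hence every triangle has an even number of marked edges. For any edge joining $(u,m)$ to $(v,n)$, the closed walk through $(u,m)$, $(v,n)$, $(v,n+1)$, $(u,m+1)$ either traverses each of its edges twice or splits into two triangles along a chord. It follows that the parity of the number of marked edges on a closed walk is unchanged when the walk is shifted in the $\Z$-direction. A large shift avoids $\hat{K}$, so this parity is always even. However, a closed walk that goes from $B_1$ through $\hat{K}$ to $B_2$ and returns through $O(K)$ has exactly one marked edge. This proves the claim.

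Thus $\partial K$ lies in a single cell $K^+$. Let $K$ and $K'$ be distinct adjacent cells. If $K' \subseteq O(K)$, then $K'$ meets $\partial K$, so $K' = K^+$. Otherwise $K' \subseteq \hat{K}$, and $K \cup O(K)$ is an infinite connected set avoiding $K'$. In that case $K \subseteq O(K')$, so $K = (K')^+$. Hence two cells lie in the same component of $G'$ exactly when they are tail equivalent under the finite-to-one Borel map $K \mapsto K^+$. By a theorem of Dougherty, Jackson, and Kechris \cite{DJK}, the tail equivalence relation of a countable-to-one Borel map is hyperfinite. Sending $v \in V(G)$ to the cell containing $(v,0)$ is a finite-to-one Borel reduction of the connectedness relation of $G$ to this relation. Pulling back its finite subrelations shows that $G$ is hyperfinite.
\end{proof}

\begin{thebibliography}{CJMST23}

\bibitem[BW25]{BW}
A.~Bernshteyn and F.~Weilacher, \emph{Borel versions of the Local Lemma and LOCAL algorithms for graphs of finite asymptotic separation index}, Trans. Amer. Math. Soc. \textbf{378} (2025), 8183--8221.

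\bibitem[CJMST20]{HypComb}
C.~Conley, S.~Jackson, A.~Marks, B.~Seward, and R.~Tucker-Drob, \emph{Hyperfiniteness and Borel combinatorics}, J. Eur. Math. Soc. \textbf{22} (2020), 877--892.

\bibitem[CJMST23]{Dimension}
C.~Conley, S.~Jackson, A.~Marks, B.~Seward, and R.~Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. \textbf{172} (2023), 3175--3226.

\bibitem[CM16]{CM}
C.~Conley and B.~Miller, \emph{A bound on measurable chromatic numbers of locally finite Borel graphs}, Math. Res. Lett. \textbf{23} (2016), 1633--1644.

\bibitem[DT03]{DT}
C.~Di Prisco and S.~Todorcevic, \emph{Souslin partitions of products of finite sets}, Adv. Math. \textbf{176} (2003), 145--173.

\bibitem[DJK94]{DJK}
R.~Dougherty, S.~Jackson, and A.~Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

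\bibitem[GP73]{GP}
F.~Galvin and K.~Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symbolic Logic \textbf{38} (1973), 193--198.

\bibitem[GMRS26]{GMRS}
J.~Greb\'ik, A.~Marks, V.~Rozho\v{n}, and F.~Shinko, \emph{Borel dimension growth and hyperfiniteness}, arXiv:2608.22565, 2026.

\bibitem[Kec95]{Kechris}
A.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KST99]{KST}
A.~Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[SZ11]{SZ}
S.~Shelah and J.~Zapletal, \emph{Ramsey theorems for product of finite sets with submeasures}, Combinatorica \textbf{31} (2011), 225--244.

\bibitem[SWY26]{SWY}
F.~Shinko, F.~Weilacher, and J.~Yu, \emph{Hyperfiniteness of bounded-to-one actions of commutative monoids}, arXiv:2608.18439, 2026.

\bibitem[Tim13]{Timar}
\'A.~Tim\'ar, \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. \textbf{141} (2013), 475--480.

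\end{thebibliography}

\end{document}
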